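\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\renewcommand{\theclaim}{\arabic{claim}}

\newcommand{\gA}{\mathfrak{A}}
\newcommand{\gW}{\mathfrak{W}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ExtQ}{\mathrm{Ext}_{\Q}}
\newcommand{\ExtC}{\mathrm{Ext}_{\dagger}}

\begin{document}

\title{Undecidability of the Extension Problem\\ by Poincar\'e Recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a probability distribution on the patterns in a finite window of
$\Z^D$, with $D\ge2$, can an algorithm tell whether it is a marginal of a
stationary process? Pivato deduced a negative answer from Berger's theorem on
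the domino problem. We give a short reduction straight from the halting
problem, in which Poincar\'e recurrence and a binary counter replace Berger's
theorem. The proof also covers distributions with rational entries, and a
fixed alphabet and window.
\end{abstract}

\noindent\textbf{Mathematics Subject Classification.}
Primary: 37A50, 60G10. Secondary: 03D35, 37B10.

\section{Introduction}

\subsection{The Extension Problem}

Let $\gA$ be a finite alphabet and $\sU\subset\Z^D$ a finite window. A measure
on $\gA^{\Z^D}$ is \textbf{stationary} if every shift preserves it. A
probability measure on $\gA^\sU$ is \textbf{extendible} if it is the marginal
of a stationary one. It is then \textbf{locally stationary}: its marginals on
any two subsets of $\sU$ that differ by a translation agree.

\paragraph{The Extension Problem:}
\emph{Decide whether a given locally stationary measure is extendible.}

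\medskip

For an interval in $\Z$, a Markov chain always provides an extension. For
$D\ge2$, the main theorem of Pivato \cite[Theorem 18]{Pivato} says that the
problem is undecidable, and indeed that \emph{the extendible measures with
computable entries are not recursively enumerable}. We give a new proof of
this theorem, and show that it remains true for rational entries.

\subsection{Earlier Work and the Role of Tilings}

Pivato's argument rests on Berger's theorem \cite{Berger} that no algorithm
decides whether a finite set of Wang tiles can tile the plane. Tilings also
underlie the later work. Chazottes, Gambaudo, Hochman and Ugalde \cite{CGHU}
realize every effective convex set as an image of a face of the set of
extendible measures. Goldstein, Kuna, Lebowitz and Speer \cite{GKLS} treat
undecidability for measures with a prescribed support, and Wang and
Navascu\'es \cite{WN} treat the dual problem of minimizing an energy. I have
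not found the statement for a single rational measure in the literature. It
does not follow from Pivato's reduction, since a tile set can force irrational
frequencies \cite{CGHU}.

Nearly all the difficulty of the known route lies in Berger's theorem. Its
four families of proofs are surveyed in \cite{JV}. Each must force long
computations into \emph{every} tiling, and so must produce an aperiodic tile
set. A marginal, however, can also demand that a symbol have positive
probability, and whatever has positive probability recurs. With this extra
tool, three simple local rules force a grid to contain rectangles of every
size. We then run a Turing machine from the corner of each rectangle.

Several ingredients are classical. Running a machine from a marked corner goes
back to H.~Wang \cite{Wang} and B\"uchi \cite{Buchi}. Diagonal signals and
binary counters are standard devices in tile constructions (see for example
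\cite{RW}), and the dyadic adding machine is also behind Robinson's tilings
\cite{Robinson}. The last step, a search through a supposed list of extendible
measures, is Pivato's. What we add is the recurrence argument of
Proposition~\ref{force} and the construction of rational marginals in
Proposition~\ref{build}.

\subsection{Organization of this paper}

In \S\ref{s.grid} we state the rules and show that they force cells of all
sizes. In \S\ref{s.build} we build stationary measures that obey them. In
\S\ref{s.undec} we finish the proof of undecidability. There the alphabet is
part of the input, as the tile set is in Pivato's reduction. In
\S\ref{s.fixed} we show that the alphabet and the window can both be fixed.

\subsection{Preliminaries and Notation}\label{s.prelim}

Let $\N=\{0,1,2,\dots\}$, and let $[P]$ be $1$ if $P$ holds and $0$ otherwise.
Write $\ExtQ(\gA^\sU)$ and $\ExtC(\gA^\sU)$ for the sets of extendible measures
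with rational and with computable entries, respectively. Rational numbers are
given as fractions, and computable numbers by programs.

Such a set is \textbf{recursively enumerable} (\textbf{r.e.}) if some algorithm,
given a locally stationary measure of the relevant kind, halts exactly when
that measure is extendible. For rational measures local stationarity is
decidable, so this amounts to an algorithm that lists $\ExtQ$. A fraction can
be turned into a program. Hence, \emph{if $\ExtQ$ is not r.e., neither is
$\ExtC$}.

We use two textbook facts.
\begin{itemize}
\item \textbf{Recurrence} \cite{Walters}. In a stationary sequence of bits
indexed by $\Z$, almost surely every finite word that occurs at all occurs
infinitely often in both directions.
\item \textbf{The halting problem} \cite{HU}. The set of Turing machines that
never halt on the blank tape is not r.e. There is also a single machine for
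which the set of inputs $k\in\N$ on which it never halts is not r.e.
\end{itemize}

\section{Grids with Cells of Every Size}\label{s.grid}

Place five bits $v,h,d,c,r$ at each site $(x,y)\in\Z^2$, subject to the
following rules. Each rule can be checked on $2\times2$ blocks.

\begin{itemize}
\item[(R1)] \emph{Lines.} The bit $v=v(x)$ is constant on each column, and
$h=h(y)$ is constant on each row.

\item[(R2)] \emph{Diagonals.} If $v(x)=h(y)=0$, then $d(x,y)=d(x-1,y-1)$.
Otherwise $d(x,y)=v(x)h(y)$.

\item[(R3)] \emph{Counters.}

If $d(x,y)=0$, then $c(x,y+1)=c(x,y)$ and $r(x+1,y)=r(x,y)$.

If $d(x,y)=h(y+1)=1$, then $c(x,y)=0$ and $c(x,y+1)=1$.

If $d(x,y)=v(x+1)=1$, then $r(x,y)=0$ and $r(x+1,y)=1$.
\end{itemize}

Columns with $v=1$ and rows with $h=1$ are \textbf{lines}. A site with $v=h=1$
is a \textbf{corner}. The lines cut the plane into \textbf{cells}, and we count
each line as part of the cells to its right or above it. The coordinates of
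$(x,y)$ within its cell are
\[
 a(x)=\min\{m\in\N : v(x-m)=1\},\qquad b(y)=\min\{n\in\N : h(y-n)=1\}.
\]

\begin{proposition}\label{force}
Suppose a stationary random configuration obeys (R1)--(R3). Almost surely, if
it has a corner, then all its cells are finite and $(a(x),b(y))$ takes every
value in $\N^2$.
\end{proposition}

\begin{proof}
By recurrence, all cells are finite, and each value taken by $a$ or by $b$ is
taken infinitely often. By (R2), $d(x,y)=[a(x)=b(y)]$.

Both $a$ and $b$ take the value $0$. Suppose that both take the value $n$.
Choose $x$ with $a(x)=n$, and let $y<y'$ be successive rows with $b=n$. In
column $x$, the bit $d$ is $1$ in these two rows and $0$ between them, so
$c(x,y+1)=c(x,y')$. If rows $y+1$ and $y'+1$ were both lines, (R3) would make
the left side $1$ and the right side $0$. So one of them is not a line, and
there $b=n+1$. By symmetry $a$ also takes the value $n+1$.
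\end{proof}

\section{Stationary Grids with Rational Marginals}\label{s.build}

The rules are satisfied by counting in binary. A column with $a=n$ stores
bit $n$ of a counter, the diagonal is the carry, and a new horizontal line is
drawn when the carry stops. Thus $b$ runs through
\[
 0\mid 0\,1\mid 0\mid 0\,1\,2\mid 0\mid 0\,1\mid 0\mid 0\,1\,2\,3\mid\cdots .
\]
Carries have finite mean length, so this picture can be made stationary. To
get a rational marginal, we mix counters that skip their first few bits.

\begin{proposition}\label{build}
Let $\Gamma$ be a finite set, $\tau:\N^2\to\Gamma$ any function, and $L\ge1$.
There is a stationary probability measure on configurations $(v,h,d,c,r,t)$
such that:
\begin{enumerate}
\item almost surely (R1)--(R3) hold, $a$ and $b$ are finite, parallel lines are
more than $L$ apart, and $t(x,y)=\tau(a(x),b(y))$;
\item its marginal on $\sB=\{0,\dots,L-1\}^2$ is rational.
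\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Omega\subset\{0,1\}^\N$ be the set of sequences with infinitely many
$1$'s. Give $\N\times\Omega$ the product of counting measure and fair coin
tossing. For $i\ge L$, let
\[
 X_i=\{(n,\omega) : \omega_\ell=0\text{ for all }\ell<\max(n,i)\},
\]
a set of mass $(i+2)2^{-i}$. Define $T_i:X_i\to X_i$ by
\[
 T_i(n,\omega)=
 \begin{cases}
  (0,\ \omega\text{ with bit $n$ set to }1)&\text{if $n\ge i$ and $\omega_n=0$},\\
  (n+1,\ \omega\text{ with bit $n$ set to }0)&\text{otherwise}.
 \end{cases}
\]
This is a bijection. To undo it at $(0,\omega)$, take $n$ to be the position of
the first $1$ and clear that bit. To undo it at $(n+1,\omega)$, return to $n$
and set bit $n$ to $[n\ge i]$. It preserves measure, because on each set where
$n$ and $\omega_n$ are fixed, it leaves $\omega$ alone or flips one fixed bit.

Given a point of $X_i\times X_j$, write $(a(x),\omega^x)_{x\in\Z}$ for the
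$T_i$-orbit of its first component and $(b(y),\eta^y)_{y\in\Z}$ for the
$T_j$-orbit of its second. At $(x,y)$ put
\begin{gather*}
 v=[a(x)=0],\qquad h=[b(y)=0],\qquad d=[a(x)=b(y)],\\
 c=\eta^y_{a(x)},\qquad r=\omega^x_{b(y)},\qquad t=\tau(a(x),b(y)).
\end{gather*}
At each step, $a$ either increases by $1$ or drops to $0$ from a value at
least $L$, and so does $b$. Hence they are the cell coordinates, the lines are
more than $L$ apart, and (R1) and (R2) hold. The step from $\eta^y$ to
$\eta^{y+1}$ can change only bit $b(y)$, and it changes that bit from $0$ to $1$
if $b(y+1)=0$. The same goes for $\omega$ and $a$. This is (R3).

So the image of the product measure on $X_i\times X_j$ is a finite stationary
measure $\nu_{ij}$ satisfying Part 1. Let $m_{ij}$ be its marginal on $\sB$, a
nonzero vector in a finite-dimensional space.

\begin{claim}
The vector $\Delta_{ij}=m_{ij}-m_{i+1,j}-m_{i,j+1}+m_{i+1,j+1}$ is rational.
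\end{claim}

\begin{proof}
The sets $X_i$ and $X_{i+1}$ have the same points with $n>i$. The formulas for
$T_i$ and $T_{i+1}$ differ only at $n=i$. To get there from above, an orbit must
drop to $0$ and climb back, which takes more than $L$ steps. So the
contributions to $\Delta_{ij}$ from the region $a(0)>i$ cancel in pairs.
Likewise, those from the region $a(0)\le i$, $b(0)>j$ cancel.

In the remaining region, $a(0)\le i$ and $b(0)\le j$. There the pattern on
$\sB$ is determined, for each of the four measures, by $a(0)$, $b(0)$ and the
first $i+j+L$ bits of $\omega^0$ and $\eta^0$. So each pattern receives a
rational mass.
\end{proof}

Since $m_{ij}\to0$ as $\max(i,j)\to\infty$, telescoping gives
\[
 m_{ij}=\lim_{R\to\infty}\ \sum_{i'=i}^{R}\ \sum_{j'=j}^{R}\Delta_{i'j'}.
\]
Finite-dimensional subspaces are closed, so the $m_{ij}$ and the $\Delta_{ij}$
span the same real vector space $V$. By Claim 1, the rational vectors of $V$
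are dense in $V$. Choose a basis of $V$ among the $m_{ij}$. Its combinations
with positive coefficients form an open subset of $V$, so one of them is
rational. Take the same combination of the $\nu_{ij}$, and divide by its total
mass, which is rational.
\end{proof}

\section{Undecidability}\label{s.undec}

Let $M$ be a Turing machine with a two-way tape, whose head starts on square
$0$ and moves left or right at every step. Halting means entering a
distinguished state, after which we let the head keep moving. For
$(m,n)\in\N^2$, let $\tau(m,n)$ be the symbol on square $m-n$ at time $m+n$,
together with the state of $M$ if the head is there. Let $\Gamma$ be the finite
set of symbols and symbol--state pairs.

At time $s$ the head is on one of the squares $-s,-s+2,\dots,s$. So every state
that $M$ enters appears in $\tau$. For the same reason, $\tau$ obeys a local
recursion. The symbol in $\tau(m,n)$ is the initial symbol of its square if
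$m=0$ or $n=0$, and is otherwise determined by $\tau(m-1,n-1)$. The head is in
its initial state at $(0,0)$. Elsewhere, whether it arrives, and in what state,
is determined by $\tau(m-1,n)$ and $\tau(m,n-1)$, where entries with a negative
index are ignored.

Start $M$ on the blank tape, give each site a label $t\in\Gamma$, and add one
more rule on $2\times2$ blocks.

\begin{itemize}
\item[(R4)] \emph{Computation.} The label $t(x,y)$ is obtained from
$t(x-1,y-1)$, $t(x-1,y)$ and $t(x,y-1)$ by this recursion, with $v(x)=1$ read
as $m=0$ and $h(y)=1$ read as $n=0$. No label contains the halting state.
\end{itemize}

\begin{theorem}\label{main}
Let $D\ge2$ and $\sU=\{0,1\}^2\times\{0\}^{D-2}$. The set of pairs
$(\gA,\mu_\sU)$ with $\mu_\sU\in\ExtQ(\gA^\sU)$ is not r.e. The same therefore
holds for $\ExtC$, and the Extension Problem is undecidable.
\end{theorem}

\begin{proof}
We may take $D=2$, since a stationary process can be restricted to a plane, or
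extended from a plane by making it constant in the other directions.

Given $M$, let $\gA=\{0,1\}^5\times\Gamma$. Call a rational probability measure
on $\gA^\sU$ a \textbf{certificate} for $M$ if it is supported on blocks
obeying (R1)--(R4) and gives positive probability to a corner at the origin.
This property is decidable.

If $M$ never halts, Proposition~\ref{build} with $L=2$ gives an extendible
certificate. Conversely, suppose a certificate extends. By
Proposition~\ref{force}, there is a configuration obeying (R1)--(R4) in which
$(a(x),b(y))$ takes every value in $\N^2$. Induction on $a(x)+b(y)$ gives
$t(x,y)=\tau(a(x),b(y))$. So the halting state does not appear in $\tau$, and
$M$ never halts.

Given a list of the extendible rational measures, we could search it for a
certificate for $M$. The search would end exactly when $M$ never halts, so the
set of such machines would be r.e., which it is not.
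\end{proof}

\section{Fixing the Alphabet and the Window}\label{s.fixed}

\subsection{Encoding the Input in Frequencies}

Fix a machine $M$ whose set of non-halting inputs is not r.e. The input $k$ is
written as $1$'s on squares $0,\dots,k-1$, and $0$ is the blank symbol. Add a
bit $p$ to each site. In (R4), use $p(x,y)$ as the initial symbol when
$h(y)=1$, and keep the blank on the rest of the vertical lines. Impose the
following rule.

\begin{itemize}
\item[(R5)] \emph{Input.} We have $p=0$ immediately to the left of a vertical
line and immediately below a horizontal line. If $v(x)=h(y)=0$, then
$p(x-1,y)=p(x,y-1)\le p(x-1,y-1)$.
\end{itemize}

The rules do not depend on $k$. It enters only through these conditions on the
bits at the origin, where $G$ is the event $v=h=1$:
\[
 \mu(G)>0,\qquad \mu(p=h=1)=k\,\mu(G),\qquad 2\mu(p=1)=k(k+1)\,\mu(G).
 \tag{$C_k$}
\]

\begin{proposition}\label{input}
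If a stationary probability measure $\mu$ obeys (R1)--(R5) and $(C_k)$, then
$M$ never halts on input $k$. Conversely, if $M$ never halts on input $k$, there
is such a measure with a rational marginal on any prescribed finite set.
\end{proposition}

\begin{proof}
In a finite cell, (R5) makes $p$ a nonincreasing function of $a+b$ that vanishes
on the last row and column. So $p=[a+b<K]$, for some $K\in\N$ smaller than both
sides of the cell. The cell has $K(K+1)/2$ sites with $p=1$, and $K$ of them lie
in its bottom row.

If there are horizontal lines but no vertical ones, then almost surely
$p\equiv0$, as one sees by following each antidiagonal up to the row below the
next line. So the event $p=h=1$ almost surely occurs only in finite cells. Now
sum over the position of the origin in its cell, and use stationarity to move
the corner of that cell to the origin. This gives
\[
 \mu(p=h=1)=\int_G K\,d\mu,\qquad 2\mu(p=1)\ge\int_G K(K+1)\,d\mu,
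\]
with equality if almost surely all cells are finite. Under $(C_k)$ it follows
that
\[
 \int_G(K-k)^2\,d\mu\le\bigl(k(k+1)-(2k+1)k+k^2\bigr)\mu(G)=0 .
\]
Thus almost surely every finite cell has $K=k$, and so runs $M$ on input $k$.
By Proposition~\ref{force}, this computation never halts.

For the converse, let $\tau$ describe the run on input $k$. Apply
Proposition~\ref{build} to $(m,n)\mapsto(\tau(m,n),[m+n<k])$, with $L\ge k$
large. All the rules hold and every cell has $K=k$, which gives $(C_k)$.
\end{proof}

\subsection{General Windows}

Only standard recodings remain.

\begin{theorem}\label{fixed}
There is a number $N$ with the following property. Let $D\ge2$, and fix $\gA$
and a finite $\sU\subset\Z^D$. Suppose that either
\begin{enumerate}
\item $|\gA|\ge N$ and $\sU$ is not contained in a line, or
\item $|\gA|\ge2$ and $\sU$ contains an $N\times2$ rectangle.
\end{enumerate}
Then neither $\ExtQ(\gA^\sU)$ nor $\ExtC(\gA^\sU)$ is r.e.
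\end{theorem}

\begin{proof}
Let $\gW$ be the set of $2\times2$ blocks allowed by (R1)--(R5). Regard them as
tiles, where neighbours match if they overlap consistently. Then
Proposition~\ref{input} is a statement about stationary random tilings
$\xi:\Z^2\to\gW$, and $(C_k)$ is a condition on the law of $\xi(0)$. Put
$s=|\gW|+4$ and $N=2s$. As in Theorem~\ref{main}, it suffices to define a
decidable notion of certificate for $k$, such that an extendible rational
certificate exists exactly when $M$ never halts on $k$.

\smallskip
\noindent\textbf{Part 1.} We may assume that $\gW\subset\gA$, and that $\sU$
contains $0$ and two linearly independent vectors $u_1,u_2$. A certificate is a
measure under which the letters at $0,u_1,u_2$ are almost surely a tile and
matching right and upper neighbours, and the letter at $0$ satisfies $(C_k)$.
Restricting an extension to $\Z u_1+\Z u_2$ gives a stationary tiling
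satisfying $(C_k)$, so $M$ never halts on $k$.

Conversely, take $\xi$ from Proposition~\ref{input}. Choose a linear map
$\pi:\Q^D\to\Q^2$ with $\pi u_1=e_1$ and $\pi u_2=e_2$. Let $\theta$ be uniform
in $[0,1)^2$ and independent of $\xi$, and put
$\xi'(z)=\xi(\lfloor\pi z+\theta\rfloor)$ for $z\in\Z^D$. Shifting $\xi'$
rotates $\theta$ modulo $1$ and shifts $\xi$ by an amount depending only on
$\theta$, so $\xi'$ is stationary. Its marginal on $\sU$ is a certificate. That
marginal is a rational linear image of the marginal of $\xi$ on a fixed finite
set, so it can be made rational.

\smallskip
\noindent\textbf{Part 2.} We may assume that $0,1\in\gA$, and that $\sU$
contains $\{0,\dots,2s-1\}\times\{0,1\}$ in the first coordinate plane. Encode
the $\ell$th tile by the horizontal word $11\,0^\ell\,1\,0^{s-3-\ell}$, for
$1\le\ell\le s-4$. Let $E$ be the event that a codeword starts at $0$. A
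certificate is a measure under which $E$ has positive probability and, given
$E$, codewords of matching tiles start at $se_1$ and $e_2$, and the tile at $0$
satisfies $(C_k)$. In an extension, $E$ is almost surely contained in its
preimages under these two shifts, and hence is invariant under them.
Conditioning on $E$ and decoding gives a stationary tiling satisfying $(C_k)$.

Conversely, encode the tiling from Proposition~\ref{input}, shift it
horizontally by an independent uniform element of $\{0,\dots,s-1\}$, and make it
constant in the other $D-2$ directions. The result is stationary, and its
marginal on $\sU$ can be made rational as before. This marginal is a
certificate, because $11$ occurs only at the start of an encoded tile.
\end{proof}

\paragraph{Remark:}
Theorem 18 of \cite{Pivato} is printed without conditions on $\gA$ or $\sU$, and
with two definitions of r.e. Under the one in \S\ref{s.prelim}, some condition
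is needed, since on an interval every locally stationary measure extends. The
other asks for an algorithm that lists programs for the members of
$\ExtC(\gA^\sU)$. No such algorithm exists whenever $|\gA|\ge2$ and
$\sU\ne\emptyset$, for an elementary reason. Product measures are extendible,
so the probability of one letter at one site would run through all the
computable numbers in $[0,1]$. Cantor's diagonal argument would then compute a
number missing from this list.

\section{Conclusion}

The Extension Problem is undecidable for simpler reasons than the domino
problem is. Rules (R1)--(R3) admit the all-zero configuration, and it is the
marginal that forces corners to appear. In particular, we have not reproved
Berger's theorem, or its reformulation in terms of supports
\cite[Corollary~2]{Pivato}.

Two questions remain. Proposition~\ref{build} shows that a rational certificate
exists without naming one. Can one compute from $M$ a single rational measure
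that extends exactly when $M$ never halts? Also, some small cases of the
marginal problem are decidable \cite{WN}. What is the smallest alphabet for
which the rational Extension Problem on the $2\times2$ square is undecidable?

\end{document}
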